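# A short proof of the Braga–Farah–Vignati embedding theorem for uniform Roe algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braga, Farah and Vignati proved that, under a condition on ghost projections, a compact preserving embedding $C_u^*(X)\to C_u^*(Y)$ yields a finite partition of $X$ whose pieces admit injective coarse maps into $Y$. We give a short proof from the definitions. One elementary induction replaces the reduction to strongly continuous maps, the passage to uniform Roe coronas, and the Baire category argument. Together with Hall's marriage theorem, the same induction proves their theorem on hereditary subalgebras. It also shows that the maps on the pieces can be taken to be restrictions of a single injection.

## 1. Introduction

Throughout, $X$ and $Y$ are nonempty uniformly locally finite metric spaces, and both metrics are written $d$. An operator $a$ on $\ell_2(X)$ has *propagation at most $r$* if its entries $a_{xx'}=\langle a\delta_{x'},\delta_x\rangle$ vanish whenever $d(x,x')>r$. The *uniform Roe algebra* $C_u^*(X)$ is the norm closure of the bounded operators of finite propagation. It contains the compact operators. An *embedding* is an injective $*$-homomorphism, not necessarily unital. It is *compact preserving* if it sends compact operators to compact operators.

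A map $f\colon X\to Y$ is *coarse* if a bound on $d(x,x')$ implies a bound on $d(f(x),f(x'))$. It is a *coarse embedding* if the converse holds as well.

An operator $a$ is a *ghost* if $a_{xx'}\to0$ as $x,x'\to\infty$. A space is *sparse* if it is a disjoint union of finite sets $Y_n$ with $d(Y_j,Y_n)\to\infty$ as $j+n\to\infty$, $j\neq n$. The geometric hypothesis of [3] is:

**(G)** For every sparse $Z\subseteq Y$, every ghost projection in $C_u^*(Z)$ is compact.

**Theorem A** (Braga–Farah–Vignati [3, Theorem 1.2]).

1. *If there is an injective coarse map $X\to Y$, then $C_u^*(X)$ embeds into $C_u^*(Y)$.*
2. *If $Y$ satisfies (G) and there is a compact preserving embedding $C_u^*(X)\to C_u^*(Y)$, then $X$ has a finite partition each of whose pieces admits an injective coarse map into $Y$.*

Section 2 is a complete proof of Theorem A. Section 3 uses the same lemmas to prove the following refinement. Its part (3) contains both parts of the other main theorem of [3], Theorem 1.4.

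**Theorem B.** *Let $Y$ satisfy (G), and let $\Phi\colon C_u^*(X)\to C_u^*(Y)$ be an embedding.*

1. *Suppose that $\Phi$ is compact preserving, and let $m$ be the common rank of the images of the rank-one projections. Then there are an injection $g\colon X\to Y$ and a partition of $X$ into at most $25^m$ pieces on each of which $g$ is coarse.*
2. *If moreover $m=1$, then there is an injective coarse map $X\to Y$.*
3. *If the range of $\Phi$ is a hereditary subalgebra, then there is an injective coarse embedding $X\to Y$.*

### Previous proofs

The only proof of Theorem A(2) that I know is the original one. It has four stages. (Numbering in [3] and [4] refers to the arXiv versions.)

1. The embedding is replaced by a strongly continuous one [3, Theorem 4.3]. This uses almost disjoint families, uniform Roe coronas, and a result on liftings along nonmeager ideals [4, Proposition 3.3].
2. The images of contractions of bounded propagation are shown to be uniformly approximable [3, Propositions 3.3 and 4.11]. This rests on the Baire category lemma of Braga and Farah [2, Lemma 4.9].
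3. Hypothesis (G) is turned into a lower bound on matrix coefficients [3, Lemma 5.1], through a separate construction [4, Proposition 4.1].
4. Compactness in a finite-dimensional space gives the partition.

For hereditary range, [3] obtains a coarse embedding under (G). It obtains an injective one under property A, using operator norm localization. The best result I know in this case is due to Zhang [9, Theorem 1.3], who obtains injectivity under a hypothesis implied by (G) and also treats rank preserving embeddings. So Theorem B(2) and B(3) are known. Zhang's proof uses [2, Lemma 4.9] and [3, Lemmas 5.3, 6.1 and 6.2]. He also shows that B(3) fails if nothing is assumed about $Y$.

For isomorphisms no geometric hypothesis is needed [1, 7, 10], and [10] replaces Baire category by a paving lemma. That setting is different, since an isomorphism is implemented by a unitary and has an inverse.

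### What is new

The main contribution is the proof. Lemma 1 says that, along a subsequence, the images of disjoint finite subsets of $X$ are approximately slices of *one* projection in the range of $\Phi$, cut out by far-apart annuli. The lemma needs no strong continuity, so stage 1 disappears. Summing its estimate gives stage 3. Multiplying its estimate by one operator gives all that is needed of stage 2. Section 2 uses nothing beyond Bessel's inequality and the continuous functional calculus.

Theorem B(1) also appears to be new. In [3] the images of different pieces may overlap, and the number of pieces depends on the coefficient bound as well as on $m$.

Several ideas are borrowed.

- Choosing a map along large matrix coefficients goes back to Špakula and Willett [6], and stage 4 is taken from [3].
- Gliding hump arguments for strongly convergent sums, including slicing and spectral cut-offs, occur in the proofs of [4, Propositions 3.3 and 4.1].
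- The device that removes strong continuity is to split an infinite set into infinitely many infinite sets. It is familiar from proofs of the lemmas of Phillips and Rosenthal on finitely additive measures.
- Hall's theorem was used in this subject by White and Willett [8]. Zhang [9] verifies its hypothesis by averaging over signs, as we do in Section 3.

## 2. Proof of Theorem A

For (1), let $f\colon X\to Y$ be injective and coarse. Then $V\delta_x=\delta_{f(x)}$ defines an isometry. The injective $*$-homomorphism $a\mapsto VaV^*$ preserves finite propagation, so it embeds $C_u^*(X)$ into $C_u^*(Y)$.

For (2), fix a compact preserving embedding $\Phi$. Write $\chi_S$ for the projection onto $\ell_2(S)$, and $e_{xx'}$ for the matrix unit sending $\delta_{x'}$ to $\delta_x$. Put
$$P_S=\Phi(\chi_S)\quad(S\subseteq X),\qquad p_x=\Phi(e_{xx}).$$
Disjoint sets give orthogonal projections. If $S$ is finite and nonempty, then $P_S$ is nonzero and has finite rank.

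We use two immediate facts.

**(F1)** If $q_1,q_2,\dots$ are pairwise orthogonal projections on $\ell_2(Y)$ and $F\subseteq Y$ is finite, then $\|\chi_Fq_n\|\to0$. Indeed, $\|\chi_Fq_n\|^2\le\sum_{y\in F}\|q_n\delta_y\|^2$, which tends to $0$ by Bessel's inequality.

**(F2)** If $b$ belongs to a uniform Roe algebra, and $(\xi_n)$, $(\eta_n)$ are bounded sequences of vectors with $d(\operatorname{supp}\xi_n,\operatorname{supp}\eta_n)\to\infty$, then $\langle b\xi_n,\eta_n\rangle\to0$. This is clear when $b$ has finite propagation, and it passes to norm limits.

**Lemma 1 (slicing).** *Let $A_1,A_2,\dots$ be pairwise disjoint nonempty finite subsets of $X$. After passing to a subsequence, there are finite sets $Y_n\subseteq Y$, with $d(Y_j,Y_n)\ge n$ for $j<n$, such that $P=P_{\bigcup_nA_n}$ satisfies*
$$\|\chi_{Y_n}P-P_{A_n}\|\le 8^{-n}\qquad(n\ge1).\tag{1}$$

*Proof.* Fix $y_0\in Y$, and write $\beta_R=\chi_{\{y\,:\,d(y,y_0)\le R\}}$. Put $\varepsilon_n=8^{-n}/4$, $R_0=0$ and $M_0=\{1,2,\dots\}$. We recursively choose radii $R_n$, infinite sets $M_0\supseteq M_1\supseteq\cdots$, and indices $k_n=\min M_n$.

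At step $n\ge1$, the *head* $h_n=\sum_{1\le j<n}P_{A_{k_j}}$ has finite rank. So we can choose $R_n\ge R_{n-1}+n$ with
$$\|(1-\beta_{R_n})h_n\|\le\varepsilon_n .$$
Now split $M_{n-1}\setminus\{\min M_{n-1}\}$ into infinitely many infinite sets $M$. The projections $P_{\bigcup_{k\in M}A_k}$ are pairwise orthogonal. By (F1), one of them, the *tail* $t_n$, satisfies
$$\|\beta_{R_n+n}\,t_n\|\le\varepsilon_n .$$
Let $M_n$ be the corresponding set. This completes step $n$.

Our subsequence is $(A_{k_n})_{n\ge1}$, so $P=P_{\bigcup_nA_{k_n}}$. Since $k_j\in M_n$ for all $j\ge n$, the operator $P-h_n$ is a subprojection of $t_n$. Hence, whenever $R_n\le R\le R_n+n$,
$$\|\beta_RP-h_n\|\le\|\beta_R(P-h_n)\|+\|(1-\beta_R)h_n\|\le2\varepsilon_n .$$
Let $Y_n=\{y: R_n+n<d(y,y_0)\le R_{n+1}\}$. These annuli are finite and separated as required, and
$$\chi_{Y_n}P-P_{A_{k_n}}=(\beta_{R_{n+1}}P-h_{n+1})-(\beta_{R_n+n}P-h_n)$$
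has norm at most $2\varepsilon_{n+1}+2\varepsilon_n\le8^{-n}$. ∎

**Lemma 2.** *If $Y$ satisfies (G), there are $c>0$ and $f\colon X\to Y$ with $\|p_x\delta_{f(x)}\|\ge c$ for all $x\in X$.*

*Proof.* Suppose not. Since every $p_x$ is nonzero, there are distinct points $x_n$ with $\gamma_n:=\sup_y\|p_{x_n}\delta_y\|\to0$. Pass to the subsequence given by Lemma 1 for $A_n=\{x_n\}$. The set $Z=\bigcup_nY_n$ is sparse, and the strong sum $q=\sum_np_{x_n}$ is a projection of infinite rank.

Summing (1) gives $\|\chi_ZP-q\|\le1/7$. So the positive contraction
$$b=(\chi_ZP)(\chi_ZP)^*=\chi_ZP\chi_Z\in\chi_ZC_u^*(Y)\chi_Z=C_u^*(Z)$$
satisfies $\|b-q\|\le2/7$. In particular, $1/2$ is not in the spectrum of $b$, so the spectral projection $Q=1_{(1/2,1]}(b)$ belongs to $C_u^*(Z)$. Since $\|Q-q\|\le1/2+2/7<1$, the projection $Q$ is injective on the range of $q$. Thus $Q$ is not compact.

On the other hand, $Q\le2b$. For $z\in Y_n$, this and the adjoint of (1) give
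$$\|Q\delta_z\|^2\le2\langle b\delta_z,\delta_z\rangle=2\|P\chi_{Y_n}\delta_z\|^2\le2(\gamma_n+8^{-n})^2\longrightarrow0 .$$
So $Q$ is a ghost, contradicting (G). ∎

**Lemma 3.** *Let $a_n=\chi_{A_n}a_n\chi_{A_n}$ be contractions of propagation at most $r$, where the sets $A_n\subseteq X$ are pairwise disjoint, nonempty and finite. Let $(\xi_n)$, $(\eta_n)$ be bounded sequences in $\ell_2(Y)$ with $d(\operatorname{supp}\xi_n,\operatorname{supp}\eta_n)\to\infty$. Then*
$$\inf_n|\langle\Phi(a_n)\xi_n,\eta_n\rangle|=0 .$$

*Proof.* Pass to the subsequence given by Lemma 1. The block diagonal contraction $a=\sum_na_n$ has propagation at most $r$, so it lies in $C_u^*(X)$. We have $P\Phi(a)=\Phi(a)$ and $P_{A_n}\Phi(a)=\Phi(a_n)$. Multiplying (1) on the right by $\Phi(a)$ therefore gives
$$\|\chi_{Y_n}\Phi(a)-\Phi(a_n)\|\le8^{-n}.$$
Finally, $\langle\Phi(a)\xi_n,\chi_{Y_n}\eta_n\rangle\to0$ by (F2). ∎

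**Proof of Theorem A(2).** Take $c$ and $f$ from Lemma 2. Fix $o\in X$, and let $H$ be the range of $p_o$, which is finite dimensional. The vectors $v_x=\Phi(e_{ox})\delta_{f(x)}$ lie in $H$ and satisfy
$$\langle v_{x'},v_x\rangle=\langle\Phi(e_{xx'})\delta_{f(x')},\delta_{f(x)}\rangle,\qquad\|v_x\|=\|p_x\delta_{f(x)}\|\ge c .$$
Cut the unit sphere of $H$ into finitely many sets of diameter at most $1$, and partition $X$ according to which set contains $v_x/\|v_x\|$. The inner product of two unit vectors at distance at most $1$ has real part at least $1/2$. So for $x,x'$ in the same piece,
$$|\langle\Phi(e_{xx'})\delta_{f(x')},\delta_{f(x)}\rangle|\ge c^2/2.\tag{2}$$

We claim that $f$ is coarse on each piece. Otherwise, for some $r$, one piece contains points $x_n,x_n'$ with $d(x_n,x_n')\le r$ and $d(f(x_n),f(x_n'))\to\infty$. Since balls are finite, each point belongs to $A_n=\{x_n,x_n'\}$ for only finitely many $n$. After passing to a subsequence, the $A_n$ are pairwise disjoint. Then (2) contradicts Lemma 3 applied to $a_n=e_{x_nx_n'}$, $\xi_n=\delta_{f(x_n')}$ and $\eta_n=\delta_{f(x_n)}$.

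Finally, for every $y\in Y$,
$$c^2\,|f^{-1}(y)|\le\sum_{x\in X}\|p_x\delta_y\|^2\le1.\tag{3}$$
So each piece splits into at most $c^{-2}$ parts on which $f$ is injective. This proves Theorem A. ∎

## 3. Proof of Theorem B

We keep the notation $c,f,H,v_x$ from Section 2, so that $m=\dim H$. The only outside result we need is Hall's marriage theorem in the following form [5]:

> A family $(S_x)_{x\in X}$ of finite sets has an injective choice function if $|\bigcup_{x\in A}S_x|\ge|A|$ for every finite $A\subseteq X$.

### Part (1)

By volume comparison in $\mathbb R^{2m}$, a maximal $\frac12$-separated subset of the unit sphere of $H$ has at most $5^{2m}$ points. The balls of radius $\frac12$ about these points cover the sphere. So the partition giving (2) can be chosen with at most $25^m$ pieces, and $f$ is coarse on each of them.

It remains to find an injection $g$ at bounded distance from $f$. Write $N_R(S)$ for the closed $R$-neighbourhood of $S$. By Hall's theorem, it suffices to find $R$ such that $|N_R(f(A))|\ge|A|$ for all finite $A\subseteq X$.

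Suppose instead that for each $n$ there is a finite set $A_n$ with $|N_n(f(A_n))|<|A_n|$. The vectors $p_x\delta_{f(x)}$, $x\in A_n$, are orthogonal and have norm at least $c$. By counting dimensions, their span contains a unit vector
$$\eta_n=\sum_{x\in A_n}\alpha_x\,p_x\delta_{f(x)}$$
that vanishes on $N_n(f(A_n))$. Here $\sum_x|\alpha_x|^2\le c^{-2}$.

For signs $s\in\{\pm1\}^{A_n}$, put
$$a(s)=\sum_{x\in A_n}s_xe_{xx},\qquad\xi(s)=\sum_{x\in A_n}s_x\alpha_x\delta_{f(x)} .$$
By (3) and the Cauchy–Schwarz inequality, $\|\xi(s)\|\le c^{-2}$. The average of $\Phi(a(s))\xi(s)$ over all $s$ is $\eta_n$, because the cross terms cancel. So for some $s$, the diagonal contraction $a_n=a(s)$ and the vector $\xi_n=\xi(s)$ satisfy
$$|\langle\Phi(a_n)\xi_n,\eta_n\rangle|\ge1,\qquad d(\operatorname{supp}\xi_n,\operatorname{supp}\eta_n)\ge n .$$

For each fixed finite $F\subseteq X$, (F2) gives
$$|\langle\Phi(\chi_Fa_n)\xi_n,\eta_n\rangle|\le\sum_{x\in F}|\langle p_x\xi_n,\eta_n\rangle|\longrightarrow0 .$$
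Choosing a subsequence recursively, we may therefore assume that the left side is at most $1/2$ when $F$ is $F_n=A_1\cup\dots\cup A_{n-1}$. The diagonal contractions $a_n'=(1-\chi_{F_n})a_n$ then have pairwise disjoint finite supports and satisfy $|\langle\Phi(a_n')\xi_n,\eta_n\rangle|\ge1/2$. This contradicts Lemma 3. ∎

### Part (2)

If $\dim H=1$, then $|\langle v_{x'},v_x\rangle|=\|v_{x'}\|\,\|v_x\|\ge c^2$. So (2) holds for all $x,x'\in X$, and the argument following (2) shows that $f$ is coarse on $X$. The injection $g$ is at bounded distance from $f$, so it is coarse too. ∎

### Part (3)

A hereditary subalgebra containing $\Phi(1)$ contains $\Phi(1)C_u^*(Y)\Phi(1)$. So for each $b\in C_u^*(Y)$ there is $a\in C_u^*(X)$ with $\Phi(1)b\Phi(1)=\Phi(a)$, and then
$$p_x\,b\,p_{x'}=a_{xx'}\,\Phi(e_{xx'})\qquad(x,x'\in X).\tag{4}$$
Take $x=x'$, and let $b$ be a rank-one subprojection of $p_x$. Then (4) shows that $p_x$ has rank one. Since the matrix units span a dense subspace of the compact operators, $\Phi$ is compact preserving with $m=1$. By the proofs of parts (1) and (2), $f$ is coarse and at bounded distance from an injection. It remains to show that $f$ is a coarse embedding.

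Suppose not. Then there are $r$ and points $x_n,x_n'$ with $d(x_n,x_n')\to\infty$ whose images $y_n=f(x_n)$ and $y_n'=f(x_n')$ satisfy $d(y_n,y_n')\le r$. Balls and fibres of $f$ are finite, so no point occurs infinitely often in $(y_n)$ or in $(y_n')$. After passing to a subsequence, the $y_n$ are distinct and the $y_n'$ are distinct. In particular, the $x_n$ are distinct.

Pass to the further subsequence given by Lemma 1 for $A_n=\{x_n\}$. Multiplying (1) on the left by $1-\chi_{Y_n}$ and taking adjoints gives
$$\|p_{x_n}(1-\chi_{Y_n})\|\le8^{-n}.\tag{5}$$
Fix $N$ with $8^{-N}<c$. Since $\|p_{x_n}\delta_{y_n}\|\ge c$, inequality (5) forces $y_n\in Y_n$ for $n\ge N$.

The partial isometry $b=\sum_{n\ge N}e_{y_ny_n'}$ has propagation at most $r$, and $\chi_{Y_n}b=e_{y_ny_n'}$ for $n\ge N$. Let $a$ correspond to $b$ as in (4). By (5), for $n\ge N$,
$$
\begin{aligned}
|a_{x_nx_n'}|=\|p_{x_n}b\,p_{x_n'}\|&\ge\|p_{x_n}e_{y_ny_n'}p_{x_n'}\|-8^{-n}\\
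&=\|p_{x_n}\delta_{y_n}\|\,\|p_{x_n'}\delta_{y_n'}\|-8^{-n}\ \ge\ c^2-8^{-n}.
\end{aligned}
$$
Since $d(x_n,x_n')\to\infty$, this contradicts (F2) for $a\in C_u^*(X)$. ∎

**Remark.** Hypothesis (G) is used only in Lemma 2. When $m=1$, it can be replaced by the hypothesis of [9, Theorem 1.3]: no ghost projection in $C_u^*(Y)$ is an infinite sum of rank-one projections supported on pairwise disjoint finite sets.

Indeed, in the proof of Lemma 2, let $Q_n$ be the rank-one projection onto the range of $\chi_{Y_n}p_{x_n}$. Estimate (5), which follows from (1) alone, gives $\|Q_n-p_{x_n}\|\le8^{-n}$. So $\sum_nQ_n$ is a ghost. It differs from $\chi_ZP$ by the norm convergent series of finite-rank operators $\sum_n(Q_n-\chi_{Y_n}P)$, and hence lies in $C_u^*(Y)$. Thus the argument above also proves Zhang's theorem in its full generality.
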